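\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ka}{K^{\mathrm{alg}}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Closed points of odd degree via Artin-Schreier norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least odd degree of a closed point on a smooth hypersurface
of index one in $\PP^4$ over $k((t))$, with $k$ algebraically closed of
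characteristic two. Engel, Hotchkiss, Kemboi, Marquand, Perry and
Schreieder asked whether this number can exceed $81$ in degree twelve.
We show that it can be $93$. More generally, in degree $4m$ with $m\ge3$
odd, it can exceed the B\'ezout number $m^4$, by a factor which comes
arbitrarily close to $5/4$ for suitable $m$. The construction rests on a
polynomial which, along an auxiliary hypersurface, is the Artin-Schreier
norm of a function with poles.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{index} of a variety over a field is the greatest common divisor
of the degrees of its closed points. A variety of index one has a closed
point of odd degree, but the index says nothing about how large that
degree has to be. This paper concerns that question for hypersurfaces over
$K=k((t))$, where $k$ is an algebraically closed field of characteristic two.

By Lang's theorem \cite{Lang}, a hypersurface of degree at most $n$ in
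$\PP^n_K$ has a rational point. In higher degrees, some control comes from
coherent cohomology. Esnault, Levine and Wittenberg \cite{ELW} proved that
the index of a smooth proper $K$-variety $V$ divides $\chi(V,\cO_V)$ up
to a power of the characteristic. A hypersurface of degree $4m$ in $\PP^4$
with $m$ odd has odd Euler characteristic $1-\binom{4m-1}{4}$. If the
divisibility holds also at the prime two, then every such smooth
hypersurface has a point of odd degree.

The first case beyond Lang's theorem is $m=3$. Engel, Hotchkiss, Kemboi,
Marquand, Perry and Schreieder \cite[Problem 37]{Problems} report a smooth
hypersurface of degree twelve in $\PP^4_K$ with closed points of degrees
$4$ and $81$, on which every odd degree is a multiple of $81$. They ask how
large the least odd degree can be on a smooth hypersurface of degree twelve
and index one, and in particular whether it can exceed $81$. Our main
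result answers the latter question affirmatively, and treats all odd
$m\ge3$ at once.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $m\ge3$ be odd, let $r\in\{1,2,4,\dots\}$ be a power of two with
$2r<m$, and put
\[
N:=m^4+\frac{rm(m^2-1)}{2}.
\]
There exists a smooth hypersurface $V\subset\PP^4_K$ of degree $4m$ which
has closed points of degrees $2$ and $N$, and on which every closed point
of odd degree has degree divisible by $N$.
\end{thm}

The number $N$ is odd. So $V$ has index one and its least odd degree is
exactly $N$. Taking $m=3$ and $r=1$, we get:

\begin{cor}
There exists a smooth hypersurface of degree twelve and index one in
$\PP^4_K$ on which the least odd degree of a closed point is $93$.
\end{cor}

For $m=2r+1$, the ratio $N/m^4$ tends to $5/4$ as $r\to\infty$. We do not
determine the largest possible value of the least odd degree, so that part
of the problem in \cite{Problems} remains open.

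Let us explain where the numbers $81$ and $93$ come from. Let $q(a,b)$ be
the norm form of a quadratic extension $K'/K$. It has no non-trivial zero
over an extension of odd degree. Substituting forms into a norm form is a
classical device (see \cite{Lang}). If $C_1,\dots,C_4$ are cubic forms,
then the points of odd degree on the hypersurface
\[
q\bigl(q(C_1,C_2),\,q(C_3,C_4)\bigr)=0
\]
are common zeros of the $C_i$. B\'ezout's theorem limits what can be
obtained in this way to $3^4=81$.

However, the sextic in the second slot only needs to be a norm along the
surface $C_1=C_2=0$. If $H$ is the hyperplane class and $D$ is a divisor
over $K'$ on this surface whose conjugate is $-D$, then the norm of a
section of $3H+D$ still has class $6H$. The divisors of the section and of
its conjugate have intersection number
\[
(3H+D)\cdot(3H-D)=81-D^2,
\]
which is larger than $81$ when $D^2<0$. The difficulty is that all the
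intersection points have to be kept in a single Galois orbit, although
every finite extension of $K$ is totally ramified. We achieve this with
explicit equations, for which the proof needs no intersection theory beyond
a weighted B\'ezout count in two variables. A small perturbation then makes
the hypersurface smooth without creating other odd degrees.

Section \ref{sec:norm} collects the facts on valuations that we need. In
Section \ref{sec:forms}, we write down the forms and prove the norm
identities between them. Their common zeros are determined in Section
\ref{sec:zeros}, which contains the main computation. In Section
\ref{sec:smooth}, we pass to a smooth hypersurface and prove the theorem.
Section \ref{sec:future} lists what is left open.

\subsection{Convention}

We fix an algebraically closed field $k$ of characteristic two, and put
$\cO:=k[[t]]$ and $K:=k((t))$. Finite extensions of $K$ are taken inside an
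algebraic closure $\Ka$. The valuation $v$ of $\Ka$ is normalized by
$v(t)=1$, and $v(0)=\infty$. If $L/K$ is finite and $a\in L^*$, then the
denominator of $v(a)$ divides $[L:K]$.

The coordinates of $\PP^4$ are $(w:x:y:z:u)$, and a \emph{form} is a
homogeneous polynomial in them. For a form $H$ and a point
$P\in\PP^4(\Ka)$, the value $v(H(P))$ is computed with coordinates of $P$
whose least valuation is zero.

\section{Extensions of odd degree}\label{sec:norm}

\subsection{An Artin-Schreier norm form}

Let $\alpha\in\Ka$ be a root of
\[
\alpha^2+t^3\alpha+t^5=0
\]
and put $K':=K(\alpha)$. We have $v(\alpha)=5/2$ and
$(\alpha/t^3)^2+\alpha/t^3=t^{-1}$, so $K'/K$ is an Artin-Schreier
extension of degree two. We denote its non-trivial automorphism by a bar,
and let it act on forms through their coefficients. Thus
$\alpha+\bar\alpha=t^3$ and $\alpha\bar\alpha=t^5$.

\begin{notation}
For a form $H$ over $K'$, we put $\Nm(H):=H\bar H$ and $\Tr(H):=H+\bar H$.
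The \emph{components} of $H$ are the forms $H',H''$ over $K$ such that
$H=H'+\alpha H''$. We put
\[
q(a,b):=a^2+t^3ab+t^5b^2,
\]
so that $\Nm(H)=q(H',H'')$.
\end{notation}

The pairs $H',H''$ and $H,\bar H$ have the same common zeros in
$\PP^4(\Ka)$.

\begin{lem}\label{lem:anisotropic}
Let $L/K$ be an extension of odd degree. For $a,b\in L$, we have
\[
v(q(a,b))=\min\{2v(a),\,2v(b)+5\}.
\]
\end{lem}

\begin{proof}
We may suppose $ab\ne0$. Since $v(a)-v(b)$ has odd denominator, the two
numbers on the right are distinct. The middle term of $q(a,b)$ has
valuation $v(a)+v(b)+3$, which exceeds their mean.
\end{proof}

\subsection{Approximate zeros}

We will perturb a hypersurface and control its points over infinitely many
extensions of $K$ at the same time. The next lemma serves this purpose.

\begin{lem}\label{lem:approx}
Let $H_1,\dots,H_s$ be forms over $\Ka$ whose set $\Sigma$ of common zeros
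in $\PP^4(\Ka)$ is finite and non-empty. Let $(P_i)$ be a sequence in
$\PP^4(\Ka)$ such that $v(H_j(P_i))\to\infty$ for every $j$. Then some
subsequence converges to a point of $\Sigma$.
\end{lem}

\begin{proof}
For each $P\in\Sigma$, choose a basis $\Lambda_P$ of the space of linear
forms vanishing at $P$, and put
$d_P(i):=\min_{\ell\in\Lambda_P}v(\ell(P_i))$. By the Nullstellensatz,
each of the finitely many products $\prod_{P\in\Sigma}\ell_P$ with
$\ell_P\in\Lambda_P$ has a power in the ideal $(H_1,\dots,H_s)$. Hence
$\sum_{P\in\Sigma}d_P(i)\to\infty$. So for some $P$ we have
$d_P(i)\to\infty$ along a subsequence, and this subsequence converges to $P$.
\end{proof}

\section{A norm modulo a hypersurface}\label{sec:forms}

From now on, we fix $m$ and $r$ as in Theorem \ref{thm:intro} and write
\[
m=2e+1,\qquad N_0:=m^3+2re(e+1).
\]
Then $1\le r\le e$ and $N=mN_0$. Since $m$ is prime to $2r$, $e$ and $e+1$,
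we have
\begin{equation}\label{eq:coprime}
\gcd(m,N_0)=1.
\end{equation}

\subsection{The forms}

We put
\[
\xi:=(x+\alpha y)^r=x^r+\alpha^ry^r,\qquad \nu:=\Nm(\xi)=q(x,y)^r.
\]
Here we have used that $r$ is a power of the characteristic. For the same
reason,
\begin{equation}\label{eq:xi}
\alpha^r+\bar\alpha^r=t^{3r},\qquad \xi+\bar\xi=t^{3r}y^r,\qquad
\xi^2=\nu+t^{3r}y^r\xi.
\end{equation}

\begin{defn}
We define auxiliary forms
\begin{align*}
Q&:=t^2w^{e+1}+t^3z^{e+1}, & G_1&:=t^{3r}\alpha^r\bar\xi x^{m-2r},\\
G_2&:=t^2(wz^e+y^{e+1}), & G&:=\xi G_1+w^eG_2.
\end{align*}
With these, we define three forms over $K$,
\begin{align*}
F&:=\nu y^{m-2r}+w^eQ,\\
U&:=u^m+tzw^{m-1}+t^2wy^{m-1},\\
B&:=Q^2z^{2e}+z^e\Tr\bigl(\xi Q\bar G_1+\xi^2y^{m-2r}G_2\bigr)+\Nm(G),
\end{align*}
and two forms over $K'$,
\[
S:=\xi^2y^{m-2r}z^e+w^eG,\qquad T:=\xi Qz^e+\bar\xi G.
\]
\end{defn}

The degrees of $F,U,B,S,T$ are $m,\,m,\,2m,\,m+e,\,m+r$ respectively.

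\subsection{The norm identities}

The following proposition says that along $F=0$, the polynomial $B$ is the
norm of $S/w^e=T/\bar\xi$.

\begin{prop}\label{prop:norm}
Modulo $F$, we have
\[
w^eT\equiv\bar\xi S,\qquad \Nm(S)\equiv w^{2e}B,\qquad \Nm(T)\equiv\nu B.
\]
\end{prop}

\begin{proof}
We use $\nu y^{m-2r}\equiv w^eQ$ throughout. First,
\[
\bar\xi S=\xi\nu y^{m-2r}z^e+w^e\bar\xi G\equiv w^eT.
\]
Next, expanding the norm gives
\[
\Nm(S)=(\nu y^{m-2r})^2z^{2e}+w^ez^e\Tr(\xi^2y^{m-2r}\bar G)+w^{2e}\Nm(G).
\]
The first term is congruent to $w^{2e}Q^2z^{2e}$. Since
$\bar G=\bar\xi\bar G_1+w^eG_2$, we have
\[
\xi^2y^{m-2r}\bar G\equiv w^e\bigl(\xi Q\bar G_1+\xi^2y^{m-2r}G_2\bigr).
\]
This proves the second congruence. The first two together give
\[
w^{2e}\Nm(T)\equiv\nu\Nm(S)\equiv w^{2e}\nu B.
\]
As $w$ does not divide $F$, we can cancel $w^{2e}$.
\end{proof}

\begin{lem}\label{lem:RI}
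Put
\begin{align*}
R&:=t^3w^ez^m+t^2w^{2e}y^{e+1}+t^{3r}x^ry^{m-r}z^e,\\
I&:=y^mz^e+w^e\nu x^{m-2r}.
\end{align*}
Then $S\equiv R+t^{3r}\alpha^rI$ modulo $F$.
\end{lem}

\begin{proof}
By (\ref{eq:xi}),
\begin{align*}
\xi^2y^{m-2r}z^e&\equiv w^eQz^e+t^{3r}y^{m-r}z^e\xi\\
&=t^2w^{m}z^e+t^3w^ez^m+t^{3r}x^ry^{m-r}z^e+t^{3r}\alpha^ry^mz^e.
\end{align*}
On the other hand,
\[
w^eG=t^{3r}\alpha^rw^e\nu x^{m-2r}+t^2w^{m}z^e+t^2w^{2e}y^{e+1}.
\]
When we add these, the two terms $t^2w^mz^e$ cancel.
\end{proof}

\begin{example}
For $m=3$, we have $e=r=1$, and
\begin{align*}
\nu&=x^2+t^3xy+t^5y^2,\qquad Q=t^2w^2+t^3z^2,\\
F&=\nu y+wQ,\qquad U=u^3+tzw^2+t^2wy^2,\\
B&=Q^2z^2+t^6xzQ(x^2+t^5y^2)+t^8y^3z(wz+y^2)\\
&\qquad+q\bigl(t^2w(wz+y^2),\,t^3x\nu\bigr).
\end{align*}
The cubic surface $F=0$ in $\PP^3$ contains, in its smooth locus, the line
$\ell=\{w=\xi=0\}$ and its conjugate $\bar\ell$. The two lines meet, so
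$(\bar\ell-\ell)^2=-4$. The quotient $S/w$ is a section of
$3H+\bar\ell-\ell$, and this class meets its conjugate in $27+4=31$
points. The equation $U=0$ multiplies this by three. This description is
not needed in the proof.
\end{example}

\section{The common zeros}\label{sec:zeros}

\begin{defn}
Let $J\subset K[w,x,y,z,u]$ be the ideal generated by $F$, $U$, $B$ and the
components $S',S'',T',T''$. Let $\Sigma\subset\PP^4(\Ka)$ be its zero set.
We write $\Sigma=\Sigma_\infty\sqcup\Sigma_0$, where $w=0$ on
$\Sigma_\infty$ and $w\ne0$ on $\Sigma_0$.
\end{defn}

\subsection{Zeros at infinity}

\begin{prop}\label{prop:infinity}
The set $\Sigma_\infty$ consists of the two conjugate points
$(0:\alpha:1:0:0)$ and $(0:\bar\alpha:1:0:0)$.
\end{prop}

\begin{proof}
On the hyperplane $w=0$, we have
\[
U=u^m,\qquad F=\nu y^{m-2r},\qquad
T=t^3\xi z^m+t^{3r}\alpha^r\bar\xi\nu x^{m-2r}.
\]
Consider a point of $\Sigma_\infty$. It has $u=0$. If $y=0$, then
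$T+\bar T=t^{6r}x^{m+r}$, so $x=0$. Then $B=t^6z^{2m}$, so $z=0$ as well,
which is impossible. Hence $y\ne0$ and $\nu=0$. Now
$T+\bar T=t^{3r+3}y^rz^m$, so $z=0$ and the point is one of the two listed.

Conversely, $w$, $z$, $u$, $\nu$ and $G$ vanish at these two points. Hence
so do $F$, $U$, $B$, $S$, $T$ and their conjugates.
\end{proof}

\subsection{The degree count}

We will reduce the equations of $\Sigma_0$ to two equations in $\rho=x/y$
and $z$. Define elements of $\cO[\rho,z]$ by
\[
\nu_1:=(\rho^2+t^3\rho+t^5)^r,\qquad \psi:=1+tz^{e+1},\qquad
\phi:=z^m+t^{3r-1}\rho^{m-r}\psi,
\]
and put
\[
E_1:=z^e+\nu_1\rho^{m-2r},\qquad E_2:=\phi^m\nu_1^{e+1}+t\psi^{e+1}.
\]

\begin{lem}\label{lem:count}
The algebra $K[\rho,z]/(E_1,E_2)$ has dimension $N_0$ over $K$. Every
solution of $E_1=E_2=0$ over $\Ka$ satisfies
\[
v(\rho)=\frac{e}{N_0},\qquad v(z)=\frac{m}{N_0}.
\]
Moreover, at such a solution, $v(\psi)=0$, and $v(\phi)$ and $v(\nu_1)$ are
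positive and finite.
\end{lem}

\begin{proof}
Give $\rho$ weight $e$ and $z$ weight $m$. The monomial
$\rho^{m-r}z^{e+1}$ has weight $m^2-er$, which is less than the weight of
$z^m$. The monomials of $\psi^{e+1}$ have weight at most $m(e+1)^2<N_0$.
Since $3r-1\ge2$, it follows that
\begin{equation}\label{eq:top}
E_1=z^e+\rho^m+t^2A_1,\qquad E_2=z^{m^2}\rho^{2r(e+1)}+t+t^2A_2,
\end{equation}
where $A_1,A_2\in\cO[\rho,z]$ involve only monomials of weights less than
$em$ and $N_0$ respectively.

The top-weight parts $z^e+\rho^m$ and $z^{m^2}\rho^{2r(e+1)}$ have weights
$em$ and $N_0$. They are coprime, so they form a regular sequence, and
therefore they generate the ideal of top-weight parts of $(E_1,E_2)$. Hence
the dimension of the quotient is the weighted B\'ezout number
\[
\frac{(em)\cdot N_0}{e\cdot m}=N_0.
\]

Let $(\rho,z)$ be a solution and put $\delta:=\max\{-v(\rho)/e,\,-v(z)/m\}$.
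Suppose that $\delta>0$. Then $v(t^2A_1)>-em\delta$, and at least one of
$z^e$ and $\rho^m$ has valuation $-em\delta$. By $E_1=0$, both do. The first
term of $E_2$ in (\ref{eq:top}) then has valuation $-N_0\delta$, while the
other terms have larger valuations. This contradicts $E_2=0$. Hence
$v(\rho)\ge0$ and $v(z)\ge0$.

Now $E_2=0$ gives
\[
m^2v(z)+2r(e+1)v(\rho)=1.
\]
In particular $v(z^e)<1$, so $E_1=0$ gives $ev(z)=mv(\rho)$. Solving these
two linear equations, we obtain the asserted values. It follows that
$v(\psi)=0$, $v(\phi)=m^2/N_0$ and $v(\nu_1)=2re/N_0$.
\end{proof}

\begin{prop}\label{prop:affine}
The set $\Sigma_0$ is finite and non-empty. At each of its points,
\[
v(u/w)=\frac{N_0+m}{N},
\]
and this fraction is in lowest terms. Each point of $\Sigma_0$ has residue
field of degree $N$ over $K$.
\end{prop}

\begin{proof}
We set $w=1$. By Proposition \ref{prop:norm}, the set $\Sigma_0$ is defined
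by $F=U=S=\bar S=0$. Since $\alpha^r\ne\bar\alpha^r$, Lemma \ref{lem:RI}
shows that this system is equivalent to
\[
F=R=I=U=0.
\]
The first three equations do not involve $u$, and we solve them first.

If $y=0$, then $I=x^m$ and $R=t^3z^m$, so $x=z=0$. But then $F=t^2\ne0$.
Hence $y\ne0$, and we can put $\rho:=x/y$. We have
\[
I=y^mE_1,\qquad F=y^m\nu_1+t^2\psi.
\]
If both vanish, then $y^mz^e=t^2\psi\rho^{m-2r}$, and so
\[
R=t^3z^m+t^2y^{e+1}+t^{3r+2}\rho^{m-r}\psi=t^2(y^{e+1}+t\phi).
\]
Therefore $F=R=I=0$ is equivalent to
\begin{equation}\label{eq:system}
y\ne0,\qquad E_1=0,\qquad y^m\nu_1=t^2\psi,\qquad y^{e+1}=t\phi.
\end{equation}

Suppose that (\ref{eq:system}) holds. Computing $y^{m(e+1)}\nu_1^{e+1}$ in
two ways, we get
\[
t^m\phi^m\nu_1^{e+1}=t^{2e+2}\psi^{e+1}.
\]
As $2e+2=m+1$, this says that $E_2=0$. By Lemma \ref{lem:count}, $\psi$,
$\phi$ and $\nu_1$ are then non-zero, and
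\begin{equation}\label{eq:y}
y=\frac{(y^{e+1})^2}{y^m}=\frac{\phi^2\nu_1}{\psi}.
\end{equation}
Conversely, let $(\rho,z)$ be a solution of $E_1=E_2=0$ and put
$y:=\phi^2\nu_1/\psi\ne0$. Then
\[
y^{e+1}=\phi\cdot\frac{\phi^m\nu_1^{e+1}}{\psi^{e+1}}=t\phi,\qquad
y^m\nu_1=\frac{t^2\phi^2\nu_1}{y}=t^2\psi,
\]
so (\ref{eq:system}) holds.

Thus the solutions of $F=R=I=0$ correspond bijectively to those of
$E_1=E_2=0$, and $K(x,y,z)=K(\rho,z)$. By Lemma \ref{lem:count}, solutions
exist and are finite in number, and each has degree at most $N_0$ over $K$.

The remaining equation is $u^m=tz+t^2y^{m-1}$. Hence $\Sigma_0$ is finite
and non-empty, and its points have degree at most $mN_0=N$. By
(\ref{eq:y}) we have $v(y)>0$, whereas $v(tz)=1+m/N_0<2$. Therefore
$mv(u)=1+m/N_0$, which is the asserted formula. By (\ref{eq:coprime}), the
numerator $N_0+m$ is prime to $mN_0$. So the degree of each point is
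divisible by $N$, and hence equal to $N$.
\end{proof}

\begin{example}
For $m=3$, the equation $E_1=0$ reads $z=\rho(\rho^2+t^3\rho+t^5)$. After
this substitution,
\[
E_2=\bigl(z^3+t^2\rho^2(1+tz^2)\bigr)^3(\rho^2+t^3\rho+t^5)^2+t(1+tz^2)^2
\]
is an Eisenstein polynomial of degree $31$ in $\rho$. At a point of
$\Sigma_0$, we have $v(u/w)=34/93$.
\end{example}

\section{Smooth hypersurfaces}\label{sec:smooth}

\subsection{Points of odd degree near a singular hypersurface}

We define a form of degree $4m$ over $K$ by
\[
f:=q\bigl(q(F,U),\,B\bigr).
\]
It belongs to $J$.

\begin{prop}\label{prop:uniform}
There exists an integer $M_0$ with the following property: If $L/K$ is an
extension of odd degree and $P\in\PP^4(L)$ satisfies $v(f(P))\ge M_0$, then
$N$ divides $[L:K]$.
\end{prop}

\begin{proof}
Suppose that there is no such integer. Then there are extensions $L_i/K$,
whose degrees are odd and not divisible by $N$, and points
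$P_i\in\PP^4(L_i)$ with $v(f(P_i))\to\infty$. Let us call a form $H$
\emph{small} if $v(H(P_i))\to\infty$. Any form in an ideal generated by
small forms is small.

Applying Lemma \ref{lem:anisotropic} twice, we see that $B$, $F$ and $U$
are small. By Proposition \ref{prop:norm}, so are $\Nm(S)=q(S',S'')$ and
$\Nm(T)=q(T',T'')$. By Lemma \ref{lem:anisotropic} again, so are $S'$,
$S''$, $T'$ and $T''$. Thus all the generators of $J$ are small.

The set $\Sigma$ is finite and non-empty by Propositions
\ref{prop:infinity} and \ref{prop:affine}. By Lemma \ref{lem:approx}, we
may therefore suppose that $P_i$ converges to a point $P\in\Sigma$.

If $P\in\Sigma_\infty$, then $v(x/y)=5/2$ at $P_i$ for large $i$. This is
impossible because $[L_i:K]$ is odd. If $P\in\Sigma_0$, then $v(u/w)$ has
denominator $N$ at $P_i$ for large $i$. So $N$ divides $[L_i:K]$, again a
contradiction.
\end{proof}

\subsection{Smoothing}

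\begin{lem}\label{lem:bertini}
The ideal $J$ contains a form $g$ of degree $4m$, with coefficients in
$\cO$, which defines a smooth hypersurface over $K$.
\end{lem}

\begin{proof}
Let $W$ be the degree $4m$ part of $J\otimes_K\Ka$. For $P\in\PP^4(\Ka)$,
let $W_P\subset W$ be the subspace of forms vanishing to order at least two
at $P$.

Suppose that $P\notin\Sigma$. Then one of the generators $H$ of $J$ does
not vanish at $P$. Since $\deg H\le2m<4m$, the multiples of $H$ in $W$
realize every jet of order one at $P$. Hence $W_P$ has codimension five.
As $\PP^4$ has dimension four, the union of these subspaces lies in a
proper closed subset of $W$.

Suppose that $P\in\Sigma$. Then $U$ vanishes to order exactly one at $P$.
Indeed, $\partial U/\partial u=u^{m-1}$ is non-zero on $\Sigma_0$, and
$\partial U/\partial w=t^2y^{m-1}$ is non-zero on $\Sigma_\infty$. If
$\ell$ is a linear form with $\ell(P)\ne0$, then
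$U\ell^{3m}\in W\setminus W_P$. So $W_P$ is a proper subspace.

Since $\Sigma$ is finite, a non-empty Zariski open subset of $W$ consists
of forms defining smooth hypersurfaces. It contains a $K$-point because $K$
is infinite. We multiply this form by a power of $t$ to make its
coefficients integral.
\end{proof}

\begin{thm}\label{thm:main}
Let $g$ be as in Lemma \ref{lem:bertini}. For every sufficiently large
integer $M$, the hypersurface
\[
V:=\{f+t^Mg=0\}\subset\PP^4_K
\]
of degree $4m$ has the following properties:
\begin{enumerate}
\item $V$ is smooth.
\item $V$ has closed points of degrees $2$ and $N$.
\item Every closed point of $V$ of odd degree has degree divisible by $N$.
\end{enumerate}
\end{thm}

\begin{proof}
The values $c$ for which $g+cf$ defines a smooth hypersurface form a
Zariski open subset of the affine line containing $0$. This subset contains
$t^{-M}$ for all but finitely many $M$, which proves (1).

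Since $f$ and $g$ belong to $J$, we have $\Sigma\subset V(\Ka)$. So (2)
follows from Propositions \ref{prop:infinity} and \ref{prop:affine}.

A closed point of $V$ with residue field $L$ gives a point $P\in V(L)$,
and
\[
v(f(P))=M+v(g(P))\ge M.
\]
For $M\ge M_0$, assertion (3) follows from Proposition \ref{prop:uniform}.
\end{proof}

\section{Remarks on remaining problems}\label{sec:future}

\subsection{Larger values}

In degree twelve, we have used an anti-invariant class of self-intersection
$-4$ on a cubic surface. Classes of more negative self-intersection give
more intersection points. However, we do not know whether those points can
be arranged in a single Galois orbit over $K$, and we have no reason to
believe that $93$ is optimal.

\subsection{Upper bounds}

Our method gives lower bounds only. Is the least odd degree bounded as $V$
runs over the smooth hypersurfaces of degree $4m$ and index one in
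$\PP^4_K$? If so, is the bound of the form $cm^4$? By Theorem
\ref{thm:intro}, such a constant would have to satisfy $c\ge5/4$.

\begin{thebibliography}{9}

\bibitem{Problems}
P.~Engel, J.~Hotchkiss, K.~Kemboi, L.~Marquand, A.~Perry, and S.~Schreieder.
\newblock Open problems in algebraic geometry arising from AI-assisted exploration.
\newblock In {\em Report on the first Jane Street Math+AI Workshop}, 2026.
arXiv:2612.50916.

\bibitem{ELW}
H.~Esnault, M.~Levine, and O.~Wittenberg.
\newblock Index of varieties over Henselian fields and Euler characteristics of coherent sheaves.
\newblock {\em J. Algebraic Geom.}, 24(4):693--718, 2015.

\bibitem{Lang}
S.~Lang.
\newblock On quasi algebraic closure.
\newblock {\em Ann. of Math. (2)}, 55:373--390, 1952.

\end{thebibliography}
\end{document}
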